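\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!55!black,citecolor=blue!55!black,urlcolor=blue!55!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathbb B}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\Low}{\mathcal L}
\newcommand{\dd}{\,\mathrm d}

\title{A multiplier proof of the sharp observation time for waves
with an inverse-square boundary potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Wei on the wave equation in the
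unit ball with potential $-\kappa(1-\kappa)(1-|x|)^{-2}$.
For all $n\geq2$ and $\kappa<0$, the weighted Neumann trace on $(-T,T)$
controls the energy if $T>1$, and does not if $T<1$.

The proof applies the classical Rellich identity twice.
For the solution $u$, the identity produces the sharp time and one
singular error term. For $(1-|x|)^\kappa u$, it produces the boundary
observation and a sum of squares that dominates this error.
A standard compactness argument finishes the proof.
No Ingham inequality, spectral gap, sharp counting estimate or
Carleman estimate is needed.
\end{abstract}
\tableofcontents

\section{Introduction}

The purpose of this note is to derive the sharp-time observability
theorem of \cite{Wei2026} by integration by parts.

Let $\B$ be the open unit ball of $\mathbb R^n$, $n\geq2$, and write
$r=|x|$ and $y=1-r$. Given $\kappa<0$, put
\[
    s:=-\kappa>0,\qquad p:=1+s,\qquad a:=-\kappa(1-\kappa)=sp>0.
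\]
We study the equation
\begin{equation}\label{eq:wave}
    u_{tt}-\Delta u+\frac{a}{y^2}u=0
    \qquad\text{in }\mathbb R\times\B.
\end{equation}
Let $A_\kappa$ be the Friedrichs extension of $-\Delta+ay^{-2}$.
By Hardy's inequality
$\int_\B y^{-2}|v|^2\leq4\int_\B|\nabla v|^2$, its form domain is
$H_0^1(\B)$. An \emph{energy solution} is a variational solution
$u\in C(\mathbb R;H_0^1(\B))\cap C^1(\mathbb R;L^2(\B))$ of
$u_{tt}+A_\kappa u=0$. Its energy
\[
    \E_\kappa[u]
    :=\frac12\int_\B
    \Bigl(|u_t|^2+|\nabla u|^2+\frac{a}{y^2}|u|^2\Bigr)\dd x
\]
does not depend on $t$. The observed quantity is
\begin{equation}\label{eq:trace}
    \N_\kappa u:=\lim_{r\uparrow1}y^{2\kappa}\partial_r(y^{-\kappa}u).
\end{equation}
This limit is classical when $u$ is a \emph{finite spectral sum},
that is, when it involves only finitely many eigenfunctions of
$A_\kappa$. For other energy solutions it is the weak trace of
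\cite{Wei2026}, a distribution on $\mathbb R\times\Sph$ that we
construct in Proposition~\ref{prop:trace}.

Enciso, Shao, and Vergara \cite{ESV2021} used Carleman estimates to
bound the energy by $\N_\kappa u$ on long time intervals, for
$n\geq3$ and $-\frac12<\kappa<0$. They left the optimal time open.
Wei determined it, in a wider range of parameters.

\begin{theorem}[Wei {\cite[Theorem~1.2]{Wei2026}}]\label{thm:main}
Let $n\geq2$ and $\kappa<0$. If $T>1$, there is $C=C(T,n,\kappa)$
such that
\begin{equation}\label{eq:obs}
    \E_\kappa[u]
    \leq C\int_{-T}^{T}\int_{\Sph}|\N_\kappa u|^2\dd\vartheta\dd t
\end{equation}
for all energy solutions with $\N_\kappa u\in L^2((-T,T)\times\Sph)$.
If $0<T<1$, there is no such constant, even for finite spectral sums.
\end{theorem}

The proof in \cite{Wei2026}, the only earlier one known to us, applies
an Ingham--Beurling inequality in each spherical harmonic sector.
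It requires three estimates that are uniform over the sectors:
a frequency gap, a counting bound with sharp leading term, and a lower
bound for the traces of eigenfunctions. They are obtained from Pr\"ufer
phases and a semiclassical analysis of transversal and glancing modes.

Our proof uses none of these estimates. Let
\[
    X:=x\cdot\nabla+\alpha,\qquad \alpha:=\frac{n-1}{2}.
\]
Multiplying \eqref{eq:wave} by $Xu$, as Komornik \cite{Komornik1989}
did for the free equation, gives
\[
    2(T-1)\,\E_\kappa[u]\leq a\int_{-T}^T\int_\B y^{-3}|u|^2\dd x\dd t.
\]
The time is already sharp, but the observation is missing, because
$\nabla u$ vanishes on the sphere. To recover it we pass to
$z=y^\kappa u$, whose ordinary normal derivative is a multiple of
$\N_\kappa u$. The key point is that $z$ solves
\[
    z_{tt}-\Delta z=-\frac{2s}{r}\,X(z/y),
\]
and that the right-hand side, tested against $Xz$, yields only a
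boundary term and squares of the favourable sign.
As a result, the observation and the energy together control the
integral of $y^{-3-s}|u|^2$. The extra factor $y^{-s}$ lets us absorb
the error near the sphere, and elsewhere the error is of lower order.

\begin{remark}
We use no result of \cite{Wei2026} or \cite{ESV2021}.
Besides Hardy's inequality and basic functional analysis, we rely on
interior elliptic regularity, the Frobenius theorem for regular
singular points, and the bound $\lambda_j\geq cj^{2/n}$ for the
Dirichlet eigenvalues of $\B$. The definition of the weak trace, its
construction from polynomial bounds, the use of mollification in time,
and the example for $T<1$ follow \cite[Appendix~A]{Wei2026}.
We include proofs of these steps.
\end{remark}

\begin{remark}
As in \cite{Wei2026}, the constant in \eqref{eq:obs} is not explicit
and the case $T=1$ is not decided. The uniform gap and counting
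estimates of that paper, and its description of the solutions with
$L^2$ trace, are separate results which we do not reprove.
\end{remark}

\subsection{Related results}

The multiplier $x\cdot\nabla$ goes back to Rellich \cite{Rellich1940},
and its use for observability to Ho \cite{Ho1986} and Lions
\cite{Lions1988}. It was adapted to potentials singular at one point
in \cite{VZ2009,Cazacu2012}. Removing a lower-order term by compactness
and uniqueness is the method of Rauch and Taylor \cite{RT1974} and of
Bardos, Lebeau, and Rauch \cite{BLR1992}.

The closest precedent for our second identity is the Morawetz-type
inequality behind the Carleman estimate of \cite{ESV2021}.
In terms of $u$ our multiplier is $y^\kappa X(y^\kappa u)$, and its
leading part $ry^{2\kappa}\partial_ru$ has the same singular power as
the gradient of their Carleman weight. Conjugation by powers of $y$
also underlies the twisted derivatives of Warnick \cite{Warnick2013},
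which in \cite{ESV2021} differentiate $y^{-\kappa}u$ rather than
$y^\kappa u$. Jena and Shao \cite{JenaShao2026} extended the large-time
theorem, for $-\frac12<\kappa<0$, to all dimensions and to domains
satisfying a convexity condition. Both \cite{ESV2021} and
\cite{JenaShao2026} allow time-dependent lower-order terms, which we
do not treat. For Fourier-series approaches to observation from a
degenerate boundary, see \cite{Gueye2014,dHKT2026}.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} introduces spectral sums and the Rellich
identity. Section~\ref{sec:reduction} deduces \eqref{eq:obs} from one
weighted estimate, which is proved in Section~\ref{sec:weighted}.
Appendix~\ref{sec:appendix} treats the weak trace and the case $T<1$.

\paragraph{AI disclosure.}
The proofs and the text of this note were produced by an AI system.

\paragraph{Notation.}
The norm of $L^2(\B)$ is $\|\cdot\|$, and
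$\Gamma_T:=(-T,T)\times\Sph$. We omit the measures in integrals over
$\B$ and $\Sph$. Convolution acts in time, and
$\widehat\rho(\xi):=\int\rho(t)e^{-i\xi t}\dd t$.
Constants $c,C>0$ may depend on $n$, $\kappa$ and the times involved,
but never on the solution.

\section{Spectral sums and the Rellich identity}\label{sec:prelim}

\paragraph{Eigenfunctions near the boundary.}
The operator $A_\kappa$ is positive and has compact resolvent.
As the potential is radial, there is a real orthonormal eigenbasis
$(\Phi_j)_{j\geq1}$ of products of a radial function and a spherical
harmonic. Write $A_\kappa\Phi_j=\omega_j^2\Phi_j$ with
$0<\omega_1\leq\omega_2\leq\cdots$.

Suppose that $A_\kappa\Phi=\omega^2\Phi$ and
$-\Delta_{\Sph}Y=\lambda Y$. The potential is locally Lipschitz, so
$\Phi\in C^2(\B)$. The function $R(r)=\int_{\Sph}\Phi(r\,\cdot)Y$ solves
\[
    R''+\frac{n-1}{r}R'
    +\Bigl(\omega^2-\frac{\lambda}{r^2}-\frac{a}{y^2}\Bigr)R=0.
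\]
Here $r=1$ is a regular singular point with exponents $p$ and $-s$.
By the Frobenius theorem \cite[Section~4.2]{Teschl2012}, one solution
is $y^pF(y)$ with $F$ analytic at $0$ and $F(0)=1$, and every solution
independent of it is asymptotic to a nonzero multiple of $y^{-s}$.
Since $\Phi/y\in L^2(\B)$, $R$ is a multiple of $y^pF(y)$. Hence
\begin{equation}\label{eq:regularity}
    \Phi_j\in C^2(\B),\qquad
    y^{-p}\Phi_j\in C^\infty(\overline\B\setminus\{0\}).
\end{equation}
For any finite combination $f$ of the $\Phi_j$, \eqref{eq:trace} becomes
\begin{equation}\label{eq:trace-w}
    \N_\kappa f=-(1+2s)\,(y^{-p}f)\big|_{r=1}.
\end{equation}
If $\N_\kappa\Phi=0$, the multiple of $y^pF(y)$ above is therefore zero
for every $Y$. Thus
\begin{equation}\label{eq:eigen-uniqueness}
    A_\kappa\Phi=\omega^2\Phi,\quad\N_\kappa\Phi=0
    \qquad\Longrightarrow\qquad\Phi=0.
\end{equation}

\paragraph{Energy solutions and their traces.}
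Set $\omega_{-j}=-\omega_j$ and $\Phi_{-j}=\Phi_j$.
By the spectral theorem, the energy solutions are the series
\[
    u=\sum_{j\neq0}b_je^{i\omega_jt}\Phi_j,
    \qquad
    \E_\kappa[u]=\sum_{j\neq0}\omega_j^2|b_j|^2<\infty.
\]
They form a Hilbert space $\mathcal U_\kappa$ with norm
$\E_\kappa^{1/2}$. We also use the lower-order quantity
\[
    \Low[u]:=\sum_{j\neq0}|b_j|^2
    =\frac12\bigl(\|u(t)\|^2+\|A_\kappa^{-1/2}u_t(t)\|^2\bigr).
\]
Call $u$ \emph{regular} if $b_j=O(|\omega_j|^{-k})$ for every $k$.
The next statement follows from the polynomial growth of
$\N_\kappa\Phi_j$ and is proved in Appendix~\ref{sec:appendix}.

\begin{proposition}[Weak Neumann trace]\label{prop:trace}
For $u\in\mathcal U_\kappa$, the limit \eqref{eq:trace} exists in
$\mathcal D'(\mathbb R\times\Sph)$ and is the sum, in that space,
of the series
\begin{equation}\label{eq:trace-series}
    \N_\kappa u=\sum_{j\neq0}b_je^{i\omega_jt}\N_\kappa\Phi_j.
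\end{equation}
Moreover:
\begin{enumerate}
\item[\textup{(i)}] For each test function $\psi$, the functional
$u\mapsto\langle\N_\kappa u,\psi\rangle$ is bounded on
$\mathcal U_\kappa$.
\item[\textup{(ii)}] If $u$ is regular, \eqref{eq:trace-series}
converges in $L^2(\Gamma_T)$ for every $T$.
\item[\textup{(iii)}] If $\rho\in C_c^\infty(\mathbb R)$, then $\rho*u$
is regular, has coefficients $\widehat\rho(\omega_j)b_j$, and satisfies
$\N_\kappa(\rho*u)=\rho*\N_\kappa u$.
\end{enumerate}
\end{proposition}

\paragraph{Integration by parts.}
For real $f$ and a radial weight $g(r)$, we have
$\operatorname{div}(xgf^2)=2gfXf+(rg)'f^2$, the prime denoting
$\mathrm d/\mathrm dr$. When $gf^2\in W^{1,1}(\B)$, this gives
\begin{equation}\label{eq:parts}
    \int_\B\bigl(2gfXf+(rg)'f^2\bigr)=\int_{\Sph}gf^2.
\end{equation}

\begin{lemma}[Rellich identity]\label{lem:rellich}
Let $u$ be a real finite spectral sum, and let $v=u$ or
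$v=y^\kappa u$. Then
\begin{equation}\label{eq:rellich}
    \frac{\mathrm d}{\mathrm dt}\int_\B v_tXv
    +\frac12\int_\B\bigl(v_t^2+|\nabla v|^2\bigr)
    =\frac12\int_{\Sph}v_r^2+\int_\B(v_{tt}-\Delta v)Xv.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:regularity}, $v(t,\cdot)$ and its time derivatives are
Lipschitz on $\overline\B$, are $C^1$ on $\overline\B\setminus\{0\}$,
and vanish on the sphere. Their second spatial derivatives are
$O(r^{-1}+y^{s-1})$, which is integrable since $n\geq2$ and $s>0$.
So these functions lie in $W^{1,\infty}(\B)\cap W^{2,1}(\B)$, which
justifies the following steps. By \eqref{eq:parts} with $g=1$ and
$f=v_t$,
\[
    \int_\B v_{tt}Xv
    =\frac{\mathrm d}{\mathrm dt}\int_\B v_tXv+\frac12\|v_t\|^2.
\]
On the sphere, $Xv=v_r$ and $|\nabla v|^2=v_r^2$.
Using $\partial_iX=X\partial_i+\partial_i$, and then \eqref{eq:parts}
with $g=1$ and $f=\partial_iv$, we get
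\[
    -\int_\B\Delta v\,Xv
    =\|\nabla v\|^2+\sum_i\int_\B\partial_iv\,X\partial_iv
      -\int_{\Sph}v_r^2
    =\frac12\|\nabla v\|^2-\frac12\int_{\Sph}v_r^2.
\]
The sum of the two identities is \eqref{eq:rellich}.
\end{proof}

\section{Reduction to a weighted estimate via the classical multiplier}
\label{sec:reduction}

The first application of the Rellich identity gives the threshold.

\begin{lemma}[Sharp-time inequality]\label{lem:sharp}
For every $T>0$ and every real finite spectral sum $u$,
\begin{equation}\label{eq:sharp}
    2(T-1)\,\E_\kappa[u]\leq a\int_{-T}^T\int_\B y^{-3}u^2\dd t.
\end{equation}
\end{lemma}

\begin{proof}
Take $v=u$ in \eqref{eq:rellich}. The boundary term vanishes because
$p>1$. Since $(ry^{-2})'=2y^{-3}-y^{-2}$, \eqref{eq:wave} and
\eqref{eq:parts} give
\[
    \int_\B(u_{tt}-\Delta u)Xu
    =-a\int_\B y^{-2}uXu
    =a\int_\B y^{-3}u^2-\frac a2\int_\B y^{-2}u^2.
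\]
Therefore
\begin{equation}\label{eq:first-identity}
    \frac{\mathrm d}{\mathrm dt}\int_\B u_tXu+\E_\kappa[u]
    =a\int_\B y^{-3}u^2.
\end{equation}
Next, $2\int_\B uXu=-\|u\|^2$ by \eqref{eq:parts}, so
\begin{equation}\label{eq:komornik}
    \|\nabla u\|^2\geq\|Xu-\alpha u\|^2
    =\|Xu\|^2+(\alpha+\alpha^2)\|u\|^2\geq\|Xu\|^2.
\end{equation}
Thus $|\int_\B u_tXu|\leq\E_\kappa[u]$.
Now integrate \eqref{eq:first-identity} over $(-T,T)$.
\end{proof}

The second application, carried out in Section~\ref{sec:weighted},
controls a strictly more singular weight.

\begin{proposition}[Weighted estimate]\label{prop:weighted}
Let $0<T'<T$. Every real finite spectral sum $u$ satisfies
\begin{equation}\label{eq:weighted}
    \int_{-T'}^{T'}\int_\B y^{-3-s}u^2\dd t
    \leq C\bigl(\|\N_\kappa u\|_{L^2(\Gamma_T)}^2+\E_\kappa[u]\bigr).
\end{equation}
\end{proposition}

We now deduce \eqref{eq:obs} from these two estimates.
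Fix $\rho\in C_c^\infty(-1,1)$ with $\rho\geq0$ and $\int\rho=1$, and
let $\rho_\varepsilon(t)=\varepsilon^{-1}\rho(t/\varepsilon)$.

\begin{corollary}[Observability up to a lower-order term]
\label{cor:remainder}
Let $T>1$. Every energy solution with $\N_\kappa u\in L^2(\Gamma_T)$
satisfies
\begin{equation}\label{eq:remainder}
    \E_\kappa[u]
    \leq C_T\bigl(\|\N_\kappa u\|_{L^2(\Gamma_T)}^2+\Low[u]\bigr).
\end{equation}
\end{corollary}

\begin{proof}
Fix $T'\in(1,T)$, and first let $u$ be a real finite spectral sum.
For every $\delta>0$ we have $y^{-3}\leq\delta^sy^{-3-s}+\delta^{-3}$.
Hence \eqref{eq:sharp} and \eqref{eq:weighted} give
\[
    2(T'-1)\,\E_\kappa[u]
    \leq C\delta^s
    \bigl(\|\N_\kappa u\|_{L^2(\Gamma_T)}^2+\E_\kappa[u]\bigr)
    +C\delta^{-3}\Low[u],
\]
with $C$ independent of $\delta$. Choosing $C\delta^s\leq T'-1$ proves
\eqref{eq:remainder} for such $u$. It follows for complex finite sums
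by adding the estimates for the real and imaginary parts. By
Proposition~\ref{prop:trace}(ii) it then holds for regular solutions,
for every $T>1$.

For general $u$ and $0<\varepsilon<T-T'$, the solution
$\rho_\varepsilon*u$ is regular. Proposition~\ref{prop:trace}(iii) and
Young's convolution inequality give
\[
    \|\N_\kappa(\rho_\varepsilon*u)\|_{L^2(\Gamma_{T'})}
    \leq\|\N_\kappa u\|_{L^2(\Gamma_T)}.
\]
Apply \eqref{eq:remainder} to $\rho_\varepsilon*u$ with $T'$ in place
of $T$. As $\varepsilon\to0$ we have $\rho_\varepsilon*u\to u$ in
$\mathcal U_\kappa$, and the claim follows.
\end{proof}

\begin{lemma}[Uniqueness]\label{lem:uniqueness}
If $T>1$ and an energy solution $u$ has $\N_\kappa u=0$ on $\Gamma_T$,
then $u=0$.
\end{lemma}

\begin{proof}
Let $1<T'<T$ and $0<\varepsilon<T-T'$. For each integer $k\geq0$, the
solution $\rho_\varepsilon^{(k)}*u$ has zero trace on $\Gamma_{T'}$ and
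coefficients $(i\omega_j)^k\widehat\rho(\varepsilon\omega_j)b_j$.
By \eqref{eq:remainder}, the finite numbers
\[
    S_k:=\sum_{j\neq0}\omega_j^{2k}
         |\widehat\rho(\varepsilon\omega_j)b_j|^2
\]
satisfy $S_{k+1}\leq C_{T'}S_k$, so $S_k\leq C_{T'}^kS_0$.
Letting $k\to\infty$, we find
$\widehat\rho(\varepsilon\omega_j)b_j=0$ whenever $\omega_j^2>C_{T'}$.
Letting $\varepsilon\to0$, we get $b_j=0$ for these $j$.

Thus $u$ is a finite sum $\sum_\omega e^{i\omega t}\Psi_\omega$ over
distinct real $\omega$, with $A_\kappa\Psi_\omega=\omega^2\Psi_\omega$.
Distinct exponentials are linearly independent on $(-T,T)$, so every
$\N_\kappa\Psi_\omega$ vanishes. By \eqref{eq:eigen-uniqueness}, $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{\textbf{The case $T>1$.}}
If \eqref{eq:obs} fails, there are energy solutions $u_k$ with
$\E_\kappa[u_k]=1$ and $\|\N_\kappa u_k\|_{L^2(\Gamma_T)}\to0$.
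Pass to a subsequence converging weakly in $\mathcal U_\kappa$.
The limit has zero trace on $\Gamma_T$ by
Proposition~\ref{prop:trace}(i), so it is zero by
Lemma~\ref{lem:uniqueness}. Hence each coefficient of $u_k$ tends to
zero. The indices $|j|>J$ contribute at most $\omega_J^{-2}$ to
$\Low[u_k]$, and $\omega_J\to\infty$. So $\Low[u_k]\to0$, which
contradicts \eqref{eq:remainder}.

\smallskip
\noindent\emph{\textbf{The case $0<T<1$.}}
This follows from finite speed of propagation; see
Proposition~\ref{prop:short}.
\end{proof}

\section{Proof of the weighted estimate}\label{sec:weighted}

In this section $u$ is a real finite spectral sum, and
\[
    z:=y^{-s}u,\qquad w:=z/y=y^{-p}u.
\]
By \eqref{eq:regularity}, both functions are Lipschitz on
$\overline\B$. Define
\[
    M(t):=\int_\B z_tXz,\qquad
    G(t):=\int_\B\Bigl(\frac12z_t^2+\frac12|\nabla z|^2
          +2s\,\frac yr\,(Xw)^2+sw^2\Bigr).
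\]
Every term of $G$ is nonnegative because $s>0$.

\subsection{The conjugated identity}

\begin{lemma}\label{lem:identity}
For all $t$,
\begin{equation}\label{eq:second-identity}
    M'(t)+G(t)=\frac{1}{2(1+2s)}\int_{\Sph}(\N_\kappa u)^2.
\end{equation}
\end{lemma}

\begin{proof}
From $u=y^sz$ we compute, for $0<r<1$,
\[
    y^{-s}\Delta u
    =\Delta z-\frac{2s}{y}z_r+\frac{s(s-1)}{y^2}z
     -\frac{2s\alpha}{ry}z.
\]
Since $a=s(s+1)$ and $w_r=z_r/y+z/y^2$, equation \eqref{eq:wave}
becomes
\[
    z_{tt}-\Delta z
    =-2s\Bigl(\frac{z_r}{y}+\frac{z}{y^2}+\frac{\alpha z}{ry}\Bigr)
    =-\frac{2s}{r}Xw.
\]
Multiply by $Xz=yXw-rw$ and use \eqref{eq:parts} with $g=1$ and $f=w$:
\begin{align*}
    \int_\B(z_{tt}-\Delta z)Xz
    &=-2s\int_\B\frac yr(Xw)^2+2s\int_\B wXw\\
    &=-2s\int_\B\frac yr(Xw)^2-s\int_\B w^2+s\int_{\Sph}w^2.
\end{align*}
On the sphere $z_r=-w$. So \eqref{eq:rellich} with $v=z$ reads
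$M'+G=(\frac12+s)\int_{\Sph}w^2$, and \eqref{eq:trace-w} completes
the proof.
\end{proof}

\subsection{Hardy's inequality and the cutoff in time}

The weights in $M$ are too singular for a bound by the energy alone.
We bound $M$ instead by a power of $G$ less than one, times a power of
the energy. A time cutoff vanishing to high order then absorbs it.

\begin{lemma}\label{lem:hardy}
For every $\sigma>0$,
\begin{equation}\label{eq:hardy}
    \int_\B y^{\sigma-1}w^2\leq C_\sigma G.
\end{equation}
Moreover, with $m:=2+8s$,
\begin{equation}\label{eq:interpolation}
    |M|\leq C\,G^{1-1/m}\,\E_\kappa[u]^{1/m}.
\end{equation}
\end{lemma}

\begin{proof}
Since $(ry^\sigma)'=(1+\sigma)y^\sigma-\sigma y^{\sigma-1}$,
\eqref{eq:parts} gives
\begin{align*}
    \sigma\int_\B y^{\sigma-1}w^2
    &=(1+\sigma)\int_\B y^\sigma w^2+2\int_\B y^\sigma wXw\\
    &\leq(1+\sigma)\int_\B w^2
      +\frac\sigma2\int_\B y^{\sigma-1}w^2
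      +\frac2\sigma\int_\B y^{\sigma+1}(Xw)^2.
\end{align*}
All these integrals are finite, and $y^{\sigma+1}\leq y/r$.
This proves \eqref{eq:hardy}.

Next we write $Xz$ in two ways:
\[
    Xz=yXw-rw=y^{-s}\Bigl(Xu+\frac{sr}{y}u\Bigr).
\]
The first expression and \eqref{eq:hardy} with $\sigma=\frac12$ give
$\int_\B y^{-1/2}(Xz)^2\leq CG$. The second, together with
\eqref{eq:komornik} and $a>0$, gives
$\int_\B y^{2s}(Xz)^2\leq C\E_\kappa[u]$.
Our choice of $m$ makes $(y^{-1/2})^{1-2/m}(y^{2s})^{2/m}=1$, so
H\"older's inequality yields
\[
    \|Xz\|^2\leq C\,G^{1-2/m}\,\E_\kappa[u]^{2/m}.
\]
Since $|M|\leq\|z_t\|\,\|Xz\|$ and $\|z_t\|^2\leq2G$, we obtain
\eqref{eq:interpolation}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weighted}]
Let $\chi(t)=(T-|t|)^m$ on $[-T,T]$. By \eqref{eq:interpolation} and
Young's inequality,
\[
    |\chi'M|
    \leq C(\chi G)^{1-1/m}\E_\kappa[u]^{1/m}
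    \leq\frac12\chi G+C\E_\kappa[u].
\]
Multiply \eqref{eq:second-identity} by $\chi$ and integrate by parts
in $t$. As $\chi$ is Lipschitz and $\chi(\pm T)=0$,
\[
    \int_{-T}^T\chi G\dd t
    \leq C\|\N_\kappa u\|_{L^2(\Gamma_T)}^2
       +\frac12\int_{-T}^T\chi G\dd t+C\E_\kappa[u].
\]
The integral on the right is finite and can be absorbed.
Finally, $\chi\geq(T-T')^m$ on $(-T',T')$, and \eqref{eq:hardy} with
$\sigma=s$ gives
\[
    \int_\B y^{-3-s}u^2=\int_\B y^{s-1}w^2\leq CG.
\]
This proves \eqref{eq:weighted}.
\end{proof}

\appendix

\section{The weak trace and the failure for short times}
\label{sec:appendix}

For $\frac12\leq r<1$, let $\N_{\kappa,r}f$ be the function
$y^{2\kappa}\partial_r(y^{-\kappa}f)$ on the sphere of radius $r$,
viewed as a function of $\vartheta\in\Sph$. Put
$\N_{\kappa,1}=\N_\kappa$. By \eqref{eq:regularity},
$r\mapsto\N_{\kappa,r}\Phi_j$ is continuous from $[\frac12,1]$ to
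$L^2(\Sph)$.

\begin{lemma}[Polynomial bounds]\label{lem:polynomial}
For $j\geq1$ and $\frac12\leq r\leq1$,
\[
    \omega_j\geq cj^{1/n},\qquad
    \|\N_{\kappa,r}\Phi_j\|_{L^2(\Sph)}\leq C\omega_j^{p+2}.
\]
\end{lemma}

\begin{proof}
Since $a>0$, the min--max principle bounds $\omega_j^2$ below by the
$j$th Dirichlet eigenvalue of $\B$. This gives the first estimate.

For the second, put $\omega=\omega_j$ and write
$\Phi_j=r^{-\alpha}\phi(y)Y(\vartheta)$, where
$\|\phi\|_{L^2(0,1)}=\|Y\|_{L^2(\Sph)}=1$ and
$-\Delta_{\Sph}Y=\lambda Y$. The function $W=y^{-p}\phi$ is smooth on
$[0,\frac12]$. With primes now denoting $\mathrm d/\mathrm dy$,
\[
    \N_{\kappa,r}\Phi_j
    =-r^{-\alpha}\bigl[(1+2s+\alpha y/r)W+yW'\bigr]Y.
\]
So it suffices to show that $|W|+y|W'|\leq C\omega^{p+2}$ on
$[0,\frac12]$. The radial equation takes the two forms
\[
    \phi''=(ay^{-2}-q)\phi,\qquad
    (y^{2p}W')'=-y^{2p}qW,\qquad
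    q:=\omega^2-\frac{\lambda+\alpha(\alpha-1)}{r^2}.
\]
As $0\leq\lambda\leq\|\nabla\Phi_j\|^2\leq\omega^2$ and
$\omega\geq\omega_1$, we have $|q|\leq C\omega^2$ for $y\leq\frac12$.
Choose $h=c/\omega$, with $c$ independent of $j$, so that
$h\leq\frac14$ and $h^2|q|\leq\frac12$ for $y\leq\frac12$.

On $I=[h,\frac12]$ we have $|\phi''|\leq C\omega^2|\phi|$.
Since $\frac14\leq|I|\leq\frac12$, the one-dimensional Sobolev
inequality gives
\[
    \max_I\bigl(|\phi|+|\phi'|\bigr)
    \leq C\bigl(\|\phi\|_{L^2(I)}+\|\phi''\|_{L^2(I)}\bigr)
    \leq C\omega^2.
\]
Hence $|W|+y|W'|\leq Ch^{-p}\omega^2\leq C\omega^{p+2}$ on $I$.
Now let $K=\max_{[0,h]}|W|$. Integrating the equation for $W$ from $0$
gives $|W'|\leq K/(2h)$ on $[0,h]$. Thus $K\leq|W(h)|+K/2$, and
$|W|+y|W'|\leq\frac32K\leq3|W(h)|\leq C\omega^{p+2}$ on $[0,h]$.
\end{proof}

\subsection{Construction of the trace}

\begin{proof}[Proof of Proposition~\ref{prop:trace}]
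For $u\in\mathcal U_\kappa$ and $\frac12\leq r\leq1$, consider
\begin{equation}\label{eq:interior-series}
    \N_{\kappa,r}u:=\sum_{j\neq0}b_je^{i\omega_jt}\N_{\kappa,r}\Phi_j.
\end{equation}
Fix an integer $k>p+2+n$ and let
$\psi\in C_c^\infty(\mathbb R\times\Sph)$.
Integrate by parts $k$ times in $t$, and use
Lemma~\ref{lem:polynomial} and
$|b_j|\leq\E_\kappa[u]^{1/2}/\omega_1$. This gives
\[
    \bigl|\langle b_je^{i\omega_jt}\N_{\kappa,r}\Phi_j,\psi\rangle\bigr|
    \leq C|j|^{(p+2-k)/n}\,\E_\kappa[u]^{1/2}
    \int_{\mathbb R}\|\partial_t^k\psi\|_{L^2(\Sph)}\dd t.
\]
The bound is summable in $j$ and independent of $r$.
So \eqref{eq:interior-series} defines a distribution whose pairing
with $\psi$ is bounded in $u$ and continuous in $r\in[\frac12,1]$.
By density of finite spectral sums, $\N_{\kappa,r}$ is the unique
continuous extension of the classical expression to
$\mathcal U_\kappa$. The weak trace is by definition the limit of these
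extensions as $r\uparrow1$, so \eqref{eq:trace-series} and (i) follow.

If $u$ is regular, Lemma~\ref{lem:polynomial} shows that
\eqref{eq:interior-series} converges absolutely in $L^2(\Gamma_T)$,
uniformly in $r\in[\frac12,1]$. This gives (ii).
For (iii), convolve the series term by term, using
$\rho*e^{i\omega t}=\widehat\rho(\omega)e^{i\omega t}$, and recall that
$\widehat\rho$ decays rapidly.
\end{proof}

\subsection{Short observation times}

\begin{proposition}\label{prop:short}
If $0<T<1$, there are finite spectral sums $u_J$ such that
$\E_\kappa[u_J]$ has a positive limit and
$\|\N_\kappa u_J\|_{L^2(\Gamma_T)}\to0$.
\end{proposition}

\begin{proof}
Choose $d>0$ with $\frac12<d+T<1$. For a finite spectral sum $v$, the
density $e=\frac12(|v_t|^2+|\nabla v|^2+ay^{-2}|v|^2)$ satisfies
$e_t=\operatorname{div}\operatorname{Re}(\overline{v_t}\nabla v)$,
with no flux through the unit sphere. For $0\leq t\leq T$, therefore,
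\[
    \frac{\mathrm d}{\mathrm dt}\int_{\{d+t<r<1\}}e
    =-\int_{\{r=d+t\}}
      \bigl(e+\operatorname{Re}(\overline{v_t}v_r)\bigr)\leq0.
\]
Together with time reversal, this gives
\[
    \int_{\{d+|t|<r<1\}}e(t)\leq\int_{\{d<r<1\}}e(0),
    \qquad|t|\leq T.
\]
By density, the last inequality holds for every energy solution.

Take $0\neq f\in C_c^\infty(\{0<r<d\})$, and let $u$ be the solution
with $u(0)=0$ and $u_t(0)=f$. Then $u=0$ for $|t|\leq T$ and $r>d+T$.
The potential is smooth near the support of $f$, so
$f\in D(A_\kappa^k)$ for all $k$, and $u$ is regular.

Let $u_J$ be the part of $u$ with $|j|\leq J$. Then
$\E_\kappa[u_J]\to\frac12\|f\|^2>0$, and $u_J(t)\to u(t)$ in
$H_0^1(\B)$ uniformly in $t$. Hence the functions
$r\mapsto\N_{\kappa,r}u_J$ tend to zero in
$L^2_{\mathrm{loc}}((d+T,1);L^2(\Gamma_T))$.
By the preceding proof, they also converge in
$C([\frac12,1];L^2(\Gamma_T))$. Their limit is continuous and vanishes
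on $(d+T,1)$, so it vanishes at $r=1$. That is,
$\N_\kappa u_J\to0$ in $L^2(\Gamma_T)$.
\end{proof}

\end{document}
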